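\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{{\cal N}}
\newcommand{\cH}{{\cal H}}
\renewcommand{\Re}{\mathop{\rm Re}}

\begin{document}

\begin{center}
{\LARGE\bf The Running of the Spectral Index and\\[4pt]
the Scale of Small Field Inflation}

\vskip 0.6cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In supersymmetric small field inflation, a discrete $R$ symmetry allows a Planck
suppressed operator which limits the scale of inflation. The existing limits are
estimates, made for a real inflaton in special regions of parameter space. At leading
order in slow roll, we derive an upper bound in terms of the amplitude, tilt and running
of the spectrum and the number of $e$-foldings. It holds for every red-tilted hybrid
trajectory in the complex plane, for a loop correction of any size, and for a
supergravity mass of either sign. Its leading coefficient is the best possible. With
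present data an explicit model comes within a factor of $1.6$ of the bound, and for a
$Z_4$ symmetry this model exceeds the limit of Dine and Pack by a factor of forty. We
also give bounds for models which end without a waterfall, and for any number of light
fields.
\end{abstract}

\section{Introduction}
\label{introduction}

The amplitude and tilt of the primordial spectrum are well measured, but the energy scale
of inflation is uncertain by many orders of magnitude. In small field models theory can
narrow the range, since only a few operators in the effective action matter. Dine and
Pack~\cite{dinepack} argued that such models should be supersymmetric, should have a
discrete $Z_N$ $R$ symmetry, and will typically be of the hybrid
type~\cite{copeland,dss}. The discrete symmetry permits a Planck suppressed term, $W_R$,
in the superpotential. By asking that this term be negligible, they obtained an upper
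limit on the scale $\mu=V^{1/4}$.

Inflation does not require that $W_R$ be negligible, however. Its slope may cancel in
part against the supergravity mass term or the loop correction. It also exerts a torque
on the phase of the inflaton, so that the trajectory bends and fluctuations of the phase
contribute to the spectrum. One would like to know how high the scale can be when all of
this is allowed. We will find the following.
\begin{enumerate}
\item The scale is bounded by the {\it running} of the spectral index, $\alpha_s$. Let
$\gamma$ be the coefficient of $W_R$, $A_s$ the scalar amplitude, and $\cN$ the number of
$e$-foldings after the pivot scale leaves the horizon. For $N\ge4$ and $n_s\le1$, in
reduced Planck units,
\begin{equation}
\gamma\,\mu^{2N-6}\;\le\;\frac{(12\pi^2A_s)^{(N-2)/2}}{N(N-2)}
\left(\frac{\hat\alpha}{2(N-1)}\right)^{(N-1)/2},
\label{main}
\end{equation}
where
\begin{equation}
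\hat\alpha=\alpha_s+\frac{5(N+5)}{2\,\cN^2}+\frac{N+9}{8}\,(1-n_s)^2 .
\label{alphahat}
\end{equation}
The initial phase, the supergravity mass, the loop coefficient and the position of the
waterfall are all arbitrary.
\item The coefficient in eqn.~\ref{main} cannot be lowered. It is approached when the
running dominates $\hat\alpha$. At the present limit on $\alpha_s$, the bound determines
the largest possible $\mu$ to within a factor of $1.6$ for $N=4$--$8$.
\item The earlier limits can be exceeded. For $N=4$ the largest scale lies between $5$
and $8\times10^{12}$ GeV, compared with $1.2\times10^{11}$ GeV in~\cite{dinepack}.
\item On every such trajectory $\hat\alpha>0$, so the running cannot be large and
negative. A scale near the present maximum requires {\it positive} running.
\item If the loop correction is negligible, a bound with the same leading coefficient
holds however inflation ends.
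\item A bound with the same powers of $\mu$ and $A_s$ holds for any number of light
fields, with an arbitrary potential invariant under the accidental $U(1)$. In this case
the bound involves a slow roll parameter in place of the running.
\end{enumerate}

The closest earlier work is that of Bose, Dine, Monteux and Stephenson
Haskins~\cite{bose}. They kept $W_R$, took the inflaton to be real and the supergravity
mass to be small, and found numerically that $\mu$ lies in a narrow range for each $N$.
Civiletti et al.~\cite{civiletti} scanned the case $N=3$, also at fixed phase. Kohri, Lin
and Lyth~\cite{kll} solved the model of one real field with a mass term and a negative
higher power, and used the running to restrict its parameters. Their solution is the one
which saturates eqn.~\ref{main}. The importance of the phase was stressed by Buchm\"uller
et al.~\cite{complexplane} for a linear soft term, and by Nolde~\cite{nolde} for new
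inflation. What seems to be new here is an inequality covering all parameters and all
trajectories, which shows that the additional freedom gains little over the solution
of~\cite{kll}.

In section~\ref{action} we specify the potential and our approximations.
Section~\ref{plane} expresses the observables through a few quantities at horizon exit,
and section~\ref{efoldings} shows how the later evolution restricts these quantities. We
combine the two in section~\ref{bound} to prove eqn.~\ref{main}.
Section~\ref{saturating} shows that the bound is sharp and gives numerical values.
Sections~\ref{otherexits} and~\ref{manyfields} treat other endings of inflation and
additional fields, and section~\ref{conclusions} contains our conclusions.

\section{The Effective Action and the Observables}
\label{action}

We set $M_p=2.4\times10^{18}$ GeV to one. The model of~\cite{dinepack,bose} has the
superpotential
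\begin{equation}
W=S(\kappa\phi^2-\mu^2)+h\,I\phi\phi'+W_R,\qquad W_R=2^{N/2-1}\gamma\,S I^N .
\label{superpotential}
\end{equation}
During inflation $S=\phi=\phi'=0$, and the light field is $z=\sqrt2\,I=\rho e^{i\theta}$.
Its potential is $V=\mu^4(1+U)$, where, up to a constant,
\begin{equation}
U=a\log\rho+\frac{\alpha}{2}\rho^2-\frac{\gamma}{\mu^2}\,\rho^N\cos N\theta .
\label{potential}
\end{equation}
The first term is the loop correction, with $a=\kappa^2/4\pi^2$, and the second comes
from supergravity and the quartic K\"ahler potential. We have normalized $\gamma$ as in
the numerical work of~\cite{bose}. The same form of $U$ results if $S$ is itself the
inflaton and $W_R\propto S^{N+1}$. As in~\cite{dinepack,bose}, we omit higher powers of
the field, threshold corrections to the logarithm, and low energy supersymmetry breaking.

Our assumptions are these.
\begin{enumerate}
\item The potential is that of eqn.~\ref{potential}, with $N\ge4$, $\gamma>0$, $a\ge0$
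and $\alpha$ real.
\item We work at leading order in slow roll, with $H^2=\mu^4/3$. If a dot denotes the
derivative with respect to the number $\tau$ of elapsed $e$-foldings, then
$\dot z=-\nabla U$. The spectrum is given by the $\delta N$
formula~\cite{sasakistewart},
\begin{equation}
{\cal P}(k)=\frac{\mu^4}{12\pi^2}\,|\nabla\cN|^2 .
\label{spectrum}
\end{equation}
Here $\cN(z)$ is the number of $e$-foldings which remain, the right side is evaluated at
horizon exit, and $d\log k=d\tau$.
\item Inflation ends when $\rho$ falls, with nonzero velocity, through some radius
$\rho_e>0$. This may be the waterfall, $\rho_e^2=4\kappa\mu^2/h^2$, or the radius at
which the logarithm becomes steep.
\end{enumerate}
At the pivot scale $A_s={\cal P}$, $n_s-1=d\log{\cal P}/d\log k$ and
$\alpha_s=dn_s/d\log k$. The derivation of eqn.~\ref{main} involves no approximation
beyond those listed. We will use the abbreviations
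\begin{equation}
m=N-2,\qquad n=N-1,\qquad \delta=\frac{1-n_s}{2},\qquad \Delta=\sqrt{12\pi^2A_s}.
\end{equation}

\section{Inflation in the Complex Plane}
\label{plane}

The strengths of the loop correction and of $W_R$ at a given point are measured by
\begin{equation}
L=\frac{a}{\rho^2},\qquad C=\frac{N\gamma\rho^{m}}{\mu^2}.
\end{equation}
With $\psi=N\theta$, the equations of motion are
\begin{equation}
\dot\rho=-R\rho,\qquad\dot\theta=-C\sin\psi,\qquad R=L+\alpha-C\cos\psi .
\label{eom}
\end{equation}
Define $g>0$ by $|\nabla\cN|=1/(\rho g)$. Eqn.~\ref{spectrum} then reads
$\mu^2=\Delta\rho g$, and eliminating $\rho$ gives
\begin{equation}
N\gamma\,\mu^{2N-6}=\Delta^{m}\,C g^{m}.
\label{scale}
\end{equation}
So the problem is to bound $Cg^m$ at horizon exit.

We represent vectors in field space by complex numbers, and write $U''(\cdot,\cdot)$ and
$U'''(\cdot,\cdot,\cdot)$ for directional derivatives. Since $\dot\cN=-1$,
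\begin{equation}
\nabla\cN\cdot\nabla U=1 .
\label{hj}
\end{equation}
The gradient of this equation shows that $d(\nabla\cN)/d\tau=\cH\,\nabla\cN$, where $\cH$
is the Hessian of $U$. If $e$ is the unit vector along $\nabla\cN$, it follows that
$\dot e=U''(e,ie)\,ie$. We recover the familiar multi-field
expressions~\cite{sasakistewart,lythriotto} in the form
\begin{equation}
-\delta=U''(e,e),\qquad\alpha_s=4\,U''(e,ie)^2-2\,U'''(e,e,\nabla U).
\label{tiltrunning}
\end{equation}

These are easy to evaluate because, apart from the mass term, $U$ is the real part of the
holomorphic function $F=a\log z-\gamma z^N/\mu^2$. We have
\begin{equation}
e^{2i\theta}F''=-L-nCe^{i\psi},\qquad
\rho\,e^{3i\theta}F'''=2L-mnCe^{i\psi},
\end{equation}
and $\nabla U=z\,(L+\alpha-Ce^{-i\psi})$. Let the direction of $\nabla\cN$ have polar
angle $\theta-\chi$, and put
\begin{equation}
\begin{gathered}
c=\cos\chi,\qquad b=\sin\chi,\qquad x=b^2,\qquad P+iQ=Ce^{i(\psi-2\chi)},\\
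\lambda=2Lc^2,\qquad y=2Lbc,\qquad u=mP+\lambda-\delta,\qquad D=nQ-y .
\end{gathered}
\label{definitions}
\end{equation}
The equation for the tilt is $-\delta=\alpha-L\cos2\chi-nP$, or
\begin{equation}
L+\alpha=u+P .
\label{eliminate}
\end{equation}
We use this to eliminate $\alpha$. By eqn.~\ref{hj}, $\rho g=e\cdot\nabla U$, so
\begin{equation}
g=(L+\alpha)c-C\cos(\psi-\chi)=uc+Qb .
\label{g}
\end{equation}
Finally $U''(e,ie)=D$, and the running is
\begin{equation}
\begin{split}
\alpha_s&=4D^2+2mn\left[uP+2xP^2-(1-2x)Q^2\right]-4LB,\\
B&=R\cos2\chi+C\sin\psi\,\sin2\chi .
\end{split}
\label{running}
\end{equation}
The square bracket is $(L+\alpha)P-C^2\cos2\chi$, rewritten with eqn.~\ref{eliminate}.

These local relations do not bound $Cg^m$. On the real axis, for example,
$\alpha_s=2g(mnC-2L)$, and a large $C$ can be hidden by a large $L$. We must also use the
fact that inflation goes on for $\cN$ more $e$-foldings.

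\section{Constraints from the Number of $e$-foldings}
\label{efoldings}

We first determine the signs of the components of $\nabla\cN$. By the $Z_N$ symmetry and
complex conjugation we may take $0\le\psi\le\pi$; the motion preserves this range. Let
$X=\rho\,\partial_\rho\cN$ and $Y=-\partial_\theta\cN$. Eqn.~\ref{hj} and its derivatives
with respect to $\log\rho$ and $\theta$ are
\begin{align}
1&=RX-C\sin\psi\;Y,\label{hjpolar}\\
-\dot X&=(2L+mC\cos\psi)\,X+mC\sin\psi\;Y,\label{xdot}\\
-\dot Y&=NC\sin\psi\;X-NC\cos\psi\;Y .
\end{align}
As in~\cite{yst}, we integrate backwards from the end of inflation, where $Y=0$ and
$X=1/R>0$. The off-diagonal coefficients of this linear system are non-negative, and such
a system preserves positivity~\cite{smith}. (Remove the diagonal terms with integrating
factors; each term of the time ordered exponential is then non-negative.) Thus $X>0$ and
$Y\ge0$ at all times, which means $0\le\chi<\pi/2$. In particular $y\ge0$.

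Define $G=1/X$ and $t=\tan\chi=Y/X$. Then $g=Gc$, and eqns.~\ref{g} and~\ref{hjpolar}
give
\begin{equation}
G=u+tQ,\qquad R=G+tC\sin\psi\;\ge\;G\;>\;0 .
\label{G}
\end{equation}
If we use eqn.~\ref{hjpolar} to eliminate $Y$ from eqn.~\ref{xdot}, both $C$ and $\psi$
drop out, leaving $\dot X=m-[2L+m(L+\alpha)]X$. Therefore
\begin{equation}
\dot G=G\,(2L+mE),\qquad \dot L=2LR\ge2LG,\qquad E\equiv L+\alpha-G .
\label{closed}
\end{equation}
This is what makes the two field problem tractable. The quantity $G$ obeys the same
equation on every trajectory, and bending only makes $L$ grow faster.

We want to bound $Z=LG$, and may assume $a>0$. Let
\begin{equation}
\ell=2G+2L+mE=NL+m\alpha-(m-2)G .
\end{equation}
From eqn.~\ref{closed},
\begin{equation}
\dot Z\ge\ell Z,\qquad\dot\ell\ge2NZ-(m-2)\,G\,(2L+mE).
\label{zl}
\end{equation}
Since $m\ge2$, we have $\dot\ell\ge2NZ$ whenever $\ell\le0$, and $\dot\ell\ge8Z$ whenever
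$E\le0$. Let $Z_0$ be the value of $Z$ at horizon exit, let $\ell_-$ be the value there
of $\max(-\ell,0)$, and put
\begin{equation}
Z_1=Z_0-\frac{\ell_-^2}{4N}.
\end{equation}
Suppose that $Z_1>0$. The rest of inflation consists of at most two stages.
\begin{enumerate}
\item In the first, $\ell<0$. The derivative of $Z-\ell^2/4N$ is at least
$(-\ell)(\dot\ell/2N-Z)\ge0$. So $Z\ge Z_1$ and $\dot\ell\ge2NZ_1$, and this stage lasts
at most $\ell_-/(2NZ_1)$ $e$-foldings.
\item The second begins at a time $\tau_1$ with $\ell\ge0$ and $Z\ge Z_1$. Consider
$\tilde\ell=2G+2L+2E=4L+2\alpha$. Its derivative is always at least $8Z$, and
$\ell-\tilde\ell=(m-2)E$. Where $\ell<\tilde\ell$ we have $E<0$, so $\dot\ell\ge8Z$ as
well. Where $\tilde\ell<\ell$ we have $E>0$, so $\tilde\ell>0$. Hence
$\min(\ell,\tilde\ell)$ is non-negative at $\tau_1$ and increases at a rate of at least
$8Z$. It follows that
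\begin{equation}
\log Z(\tau)\ge\log Z_1+8\int_{\tau_1}^{\tau}(\tau-s)\,Z(s)\,ds .
\end{equation}
The right side is monotone in $Z$. By iteration, $Z$ lies above the solution of the
corresponding equality, which is $Z_1\sec^2[2\sqrt{Z_1}(\tau-\tau_1)]$. But $Z$ is finite
until inflation ends, so this stage lasts at most $\pi/(4\sqrt{Z_1})$ $e$-foldings.
\end{enumerate}
Adding the two durations and multiplying by $Z_1/\cN$,
\begin{equation}
Z_1\le\frac{\ell_-}{2N\cN}+\frac{\pi\sqrt{Z_1}}{4\cN}
\le\frac{\ell_-}{2N\cN}+\frac{Z_1}{2}+\frac{\pi^2}{32\,\cN^2}.
\end{equation}
Using $\ell_-/\cN\le\ell_-^2/4+1/\cN^2$, we conclude that
\begin{equation}
Z_0\le\left(\frac{\pi^2}{16}+\frac1N\right)\frac{1}{\cN^2}+\frac{\ell_-^2}{2N}.
\label{zbound}
\end{equation}
This is trivially true if $Z_1\le0$ or $a=0$.

The last term allows for trajectories which linger, after horizon exit, near an
inflection point of the potential. For a red spectrum it is controlled by the
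off-diagonal mass $D$. Eqns.~\ref{eliminate} and~\ref{G} give $E=P-tQ$, and so
$mE=G-\lambda+\delta-ntQ$. Since $2L=\lambda+ty$,
\begin{equation}
\ell=3G+\delta-tD .
\end{equation}
If $\delta\ge0$, then $c\,\ell_-\le bD_+$, where $D_+=\max(D,0)$. Multiplying
eqn.~\ref{zbound} by $2c^2$, we obtain the result of this section:
\begin{equation}
\lambda G\le\left(\frac{\pi^2}{8}+\frac2N\right)\frac{c^2}{\cN^2}+\frac{xD_+^2}{N}.
\label{lambdaG}
\end{equation}

There is a stronger statement for half of the phases. If $\cos\psi\ge0$ at horizon exit,
then $E=R-G+C\cos\psi\ge0$ there. By eqn.~\ref{closed}, $\dot E\ge-mGE$, so $E$ remains
non-negative. Then $\ell\ge2G+2L\ge4\sqrt Z$, and $Z^{-1/2}$ decreases at a rate of at
least $2$. Thus $Z_0\le1/(4\cN^2)$, or
\begin{equation}
\lambda G\le\frac{c^2}{2\,\cN^2}\qquad(\cos\psi\ge0).
\label{valley}
\end{equation}

\section{The Bound on the Scale}
\label{bound}

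In this section all quantities are evaluated at horizon exit, and $\delta\ge0$. The
inequality of arithmetic and geometric means, applied to two copies of $mCg$ and $m-1$
copies of $g^2$, gives
\begin{equation}
2n\,(mCg^m)^{2/n}\le T\equiv4mCg+2(m-1)g^2 .
\label{amgm}
\end{equation}
In view of eqn.~\ref{scale}, the bound~\ref{main} will follow once we show that
$T\le\hat\alpha$. We will make repeated use of three identities,
\begin{equation}
\lambda u=\lambda G-yQ,\qquad b\lambda=cy,\qquad mP=u+\delta-\lambda .
\label{identities}
\end{equation}

We begin with a lower bound on $\alpha_s$. By eqn.~\ref{G}, the quantity $B$ in
eqn.~\ref{running} is $c^2(G+3tC\sin\psi)-xR$, and $R>0$. Also
$C\sin\psi=2bcP+(1-2x)Q$. Hence
\begin{equation}
4LB\le2\lambda G+12x\lambda P+6(1-2x)\,yQ .
\label{step1}
\end{equation}
The term in $uP$ is
\begin{equation}
2mn\,uP=2nu(u+\delta)-2n\lambda G+2n\,yQ .
\label{step2}
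\end{equation}
The remaining terms involving $P$ are $x(4mnP^2-12\lambda P)$. Completing the square, and
using $(m-2)^2/(mn)\le1-3/n$,
\begin{equation}
\begin{split}
4mnP^2-12\lambda P&=\left[4mnP^2+6(m-2)\lambda P\right]-6\lambda(u+\delta-\lambda)\\
&\ge\left(\frac{15}{4}+\frac{27}{4n}\right)\lambda^2-6\lambda u-6\lambda\delta .
\end{split}
\end{equation}
We multiply by $x$ and note that
$6x\lambda\delta=6bcy\delta\le\frac94c^2y^2+4\delta^2$. This gives
\begin{equation}
x(4mnP^2-12\lambda P)\ge\left(\frac32+\frac{27}{4n}\right)c^2y^2
-6x\lambda G+6x\,yQ-4\delta^2 .
\label{step3}
\end{equation}
Inserting eqns.~\ref{step1}, \ref{step2} and~\ref{step3} in eqn.~\ref{running},
\begin{equation}
\begin{split}
\alpha_s\ge{}&2nu(u+\delta)-4\delta^2-(2N+6x)\lambda G+4D^2-2mn(1-2x)Q^2\\
&+(2n-6+18x)\,yQ+\left(\frac32+\frac{27}{4n}\right)c^2y^2 .
\end{split}
\label{lower}
\end{equation}

Next we bound $T$ from above. Write $m(P+iQ)=\zeta_1+\zeta_2$, with
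\begin{equation}
\zeta_1=u+\delta+i\left(mQ-\tfrac32c^2y\right),\qquad
\zeta_2=-\lambda+\tfrac32i\,c^2y .
\end{equation}
Then $mC\le|\zeta_1|+|\zeta_2|$. For the first part we use
$4g|\zeta_1|\le2g^2+2|\zeta_1|^2$. For the second, $g=Gc$ and $2\sqrt s\le1+s$ give
\begin{equation}
4g|\zeta_2|=4\lambda G\sqrt{c^2+\tfrac94c^4x}
\le\left(4-2x+\tfrac92c^4x\right)\lambda G .
\end{equation}
With $v=ub-Qc$, eqn.~\ref{g} implies $g^2=u^2+Q^2-v^2$. Using also $c^4y^2\le c^2y^2$, we
find
\begin{equation}
\begin{split}
T\le{}&2(u+\delta)^2+2m(u^2-v^2)+2mnQ^2-6mc^2\,yQ+\tfrac92c^2y^2\\
&+\left(4-2x+\tfrac92c^4x\right)\lambda G .
\end{split}
\label{upper}
\end{equation}

Now subtract eqn.~\ref{upper} from eqn.~\ref{lower}. The terms in $u^2$ cancel, and
\begin{equation}
\alpha_s-T\ge\left[2mv^2+2(m-1)u\delta-6\delta^2\right]+\Phi-K\lambda G ,
\label{difference}
\end{equation}
where $K=2N+4+4x+\frac92c^4x$ and
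\begin{equation}
\begin{split}
\Phi&=4D^2-4mnc^2Q^2+(2n-6+18x+6mc^2)\,yQ+\left(\frac{27}{4n}-3\right)c^2y^2\\
&=c^2\left[\frac{(2nQ-3y)^2}{n}+\left(1-\frac{9}{4n}\right)y^2\right]
+x\left[4D^2+\left(2+\frac{12}{n}\right)y(D+y)\right].
\end{split}
\label{Phi}
\end{equation}
At fixed $Q$ and $y$ both lines are linear in $x$, so it is enough to compare them at
$x=0$ and $x=1$. We take the three terms of eqn.~\ref{difference} in turn.
\begin{enumerate}
\item Since $u=gc+vb\ge-|v|$, minimizing over $v$ shows that the square bracket is at
least
\begin{equation}
-\left(6+\frac{(m-1)^2}{2m}\right)\delta^2\ge-\frac{N+9}{2}\,\delta^2 .
\end{equation}
\item Since $n\ge3$, the first bracket in eqn.~\ref{Phi} is non-negative. The second is
at least $4D^2$ if $D\ge0$, because $y\ge0$. It is non-negative in any case, because
$y(D+y)\ge-D^2/4$ and $2+12/n\le6$. Thus $\Phi\ge4xD_+^2$.
\item From $c^2x\le1/4$ we have $K\le2N+8\le4N$. From $K\le2N+4+\frac{17}{2}x$ we have
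$c^2K\le2N+4$. Eqn.~\ref{lambdaG} therefore gives
\begin{equation}
K\lambda G\le\frac{N+2}{\cN^2}\left(\frac{\pi^2}{4}+\frac4N\right)+4xD_+^2
\le\frac{5(N+5)}{2\,\cN^2}+4xD_+^2 .
\end{equation}
\end{enumerate}
The terms in $D_+$ cancel between (2) and (3), and we are left with
\begin{equation}
T\le\alpha_s+\frac{5(N+5)}{2\,\cN^2}+\frac{N+9}{2}\,\delta^2=\hat\alpha .
\end{equation}
This proves eqn.~\ref{main}. Because $T>0$, it also proves that $\hat\alpha>0$. If
$\cos N\theta\ge0$ at horizon exit we may use eqn.~\ref{valley} in step (3), and the
coefficient $5(N+5)/2$ is replaced by $N+2$.

\section{Saturating the Bound}
\label{saturating}

Take $\theta=0$ and $a=0$. The potential is then the third of the hilltop models
of~\cite{kll}. Here $\chi=Q=0$ and $P=C$, and the formulas of section~\ref{plane} become
\begin{equation}
mC=g+\delta,\qquad\alpha=g+C,\qquad\alpha_s=2n\,g(g+\delta).
\end{equation}
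Given any $\alpha_s>0$ and $\delta\ge0$, these determine $g$, $C$ and $\alpha$.
Eqn.~\ref{scale} then gives
\begin{equation}
\gamma\,\mu^{2N-6}=\frac{\Delta^{N-2}}{N(N-2)}\,g^{N-2}(g+\delta),\qquad
g=\sqrt{\frac{\alpha_s}{2(N-1)}+\frac{\delta^2}{4}}-\frac{\delta}{2},
\label{attained}
\end{equation}
and the field at horizon exit is $\rho=\mu^2/(\Delta g)$. Afterwards
$\rho^m/(\alpha-C)$ decreases as $e^{-m\alpha\tau}$, so any value of $\cN$ can be
arranged by the choice of $\rho_e$. As $\delta\to0$ and $\cN\to\infty$ at fixed
$\alpha_s$, the ratio of the two sides of eqn.~\ref{main} tends to one. Its coefficient
is therefore optimal for every $N\ge4$.

The ACT collaboration, combining its data with Planck and DESI, finds $n_s\approx0.974$
and $\alpha_s=0.0062\pm0.0052$~\cite{act}. A more recent fit, which includes SPT and
frees the neutrino parameters, gives $\alpha_s=0.0080\pm0.0064$~\cite{cheslog}. For
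illustration we take $A_s=2.1\times10^{-9}$, $n_s=0.974$, $\cN=45$, $\gamma=1$, and
$\alpha_s=0.017$, two standard deviations above the ACT value. Table~\ref{table} lists
the resulting values of eqns.~\ref{attained} and~\ref{main}, and the bound on the tensor
to scalar ratio $r=8\mu^4/\Delta^2$.

\begin{table}[ht]
\centering
\begin{tabular}{c|cc|cc|c}
$N$ & Ref.~\cite{dinepack} & Ref.~\cite{bose} & Attained & Upper bound & Bound on $r$\\
\hline
4 & $1.2\times10^{11}$ & $2\times10^{11}$ & $5.0\times10^{12}$ & $7.9\times10^{12}$ & $4\times10^{-15}$\\
5 & $1.6\times10^{13}$ & $2.5\times10^{13}$ & $1.8\times10^{14}$ & $2.6\times10^{14}$ & $4\times10^{-9}$\\
6 & $8.0\times10^{13}$ & $1.25\times10^{14}$ & $5.8\times10^{14}$ & $8.2\times10^{14}$ & $4\times10^{-7}$\\
7 & & $2.9\times10^{14}$ & $1.1\times10^{15}$ & $1.5\times10^{15}$ & $4\times10^{-6}$\\
8 & & $4.8\times10^{14}$ & $1.5\times10^{15}$ & $2.1\times10^{15}$ & $2\times10^{-5}$
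\end{tabular}
\caption{The scale $\mu$, in GeV. The limits of~\cite{dinepack} are for $\alpha=0.01$,
with a slightly different normalization of $W_R$. The entries from~\cite{bose} are best
fits for $\alpha=0$ and $n_s=0.96$.}
\label{table}
\end{table}

The largest possible scale lies between the two columns headed ``Attained'' and ``Upper
bound''. They differ by a factor of $1.6$ for $N=4$ and about $1.4$ for the other
entries. Among trajectories with $\cos N\theta\ge0$ at horizon exit the factor is less
than $1.3$. A scale of $10^{15}$ GeV, which was thought to require
$N\approx12$~\cite{bose}, is reached at $N=7$. Even at the central ACT value of
$\alpha_s$, eqn.~\ref{attained} gives $2\times10^{12}$ GeV for $N=4$.

In the model of eqn.~\ref{superpotential} the loop correction cannot vanish, but it can
be made negligible. For the $N=4$ entry, $\alpha=0.077$, horizon exit occurs at
$\rho=1.8\times10^{-7}$, and $\rho_e=7\times10^{-9}$. With $\kappa=10^{-9}$, similar to
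the value in~\cite{bose}, this requires $h\approx0.02$. Then $L<10^{-3}\ll\alpha$
throughout, and the waterfall is prompt, since $2\kappa\mu^2\approx10^3H^2$. The spectrum
has grown only to $5\times10^{-7}$ when inflation ends. The price of the high scale is
that $n_s$ is no longer predicted, but depends on $\rho_e$.

\section{Other Endings of Inflation}
\label{otherexits}

The waterfall entered our argument only in section~\ref{efoldings}, where we needed it to
control the loop correction. If $a=0$ we can do without it. We then assume only that the
spectrum is given by eqn.~\ref{spectrum} for some smooth function $\cN$ obeying
eqn.~\ref{hj} near horizon exit. This includes motion away from the origin, as in the $R$
breaking models of~\cite{dinepack} when eqn.~\ref{potential} applies to them, and endings
which depend on the phase. We may also allow $N=3$, and either sign of $\delta$.

The formulas of section~\ref{plane} hold for any $\chi$. With $L=0$ and
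$\xi=mP-\delta/2$, eqn.~\ref{running} becomes a sum of squares:
\begin{equation}
\frac{\alpha_s}{2n}+\frac{\delta^2}{4}=\xi^2+NQ^2+2mxC^2 .
\end{equation}
Both $|mP|$ and $|u|$ are at most $|\xi|+|\delta|/2$, and $g^2\le u^2+Q^2$. So
\begin{equation}
\begin{split}
(mCg^m)^{2/n}\le\frac{m^2C^2+mg^2}{n}
&\le\left(|\xi|+\frac{|\delta|}{2}\right)^2+mQ^2\\
&\le\left(\sqrt{\xi^2+NQ^2}+\frac{|\delta|}{2}\right)^2 .
\end{split}
\end{equation}
By eqn.~\ref{scale},
\begin{equation}
\gamma\,\mu^{2N-6}\le\frac{\Delta^{N-2}}{N(N-2)}
\left(\sqrt{\frac{\alpha_s}{2(N-1)}+\frac{\delta^2}{4}}+\frac{|\delta|}{2}\right)^{N-1}.
\label{anyexit}
\end{equation}
At $n_s=1$ the solution of the previous section saturates this exactly. For $N=3$ the
scale drops out, and the values used above give $\gamma<10^{-6}$.

\section{Additional Light Fields}
\label{manyfields}

One might hope to escape the bound with more fields, or with a potential more elaborate
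than eqn.~\ref{potential}. Let $z$ now be a vector of any number of canonically
normalized complex fields, with $\rho=|z|$, and let
\begin{equation}
U=U_0+U_R,\qquad U_R=-\frac{1}{\mu^2}\Re f(z).
\end{equation}
Here $f$ is a homogeneous holomorphic polynomial of degree $N\ge3$, and $U_0$ is {\it
any} function, smooth along the trajectory, which is invariant under
$z\to e^{i\theta}z$. We define
\begin{equation}
\gamma=\frac1N\min_{|z|=1}|\partial f| .
\end{equation}
This agrees with the earlier definition for one field. It is positive unless the
discriminant of $f$ vanishes. We keep the slow roll equation and eqn.~\ref{spectrum}, and
assume nothing about how inflation ends. Instead we suppose that, for some $\bar\eta$,
slow roll continues for $1/\bar\eta$ $e$-foldings after horizon exit, with all
eigenvalues of $\cH$ between $-\bar\eta$ and $\bar\eta$.

The accidental symmetry gives a Ward identity. Let $J$ denote multiplication by $i$.
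Invariance of $U_0$ implies $\cH_0Jz=J\nabla U_0$. Holomorphy of $f$ implies
$\cH_RJ=-J\cH_R$, and homogeneity implies $\cH_Rz=(N-1)\nabla U_R$. Together these give
\begin{equation}
N\,\nabla U_R=\nabla U+J\cH Jz .
\end{equation}
So no choice of $U_0$ can hide $W_R$ from both the slope and the masses. Taking norms, at
each point of the slow roll segment,
\begin{equation}
\frac{N^2\gamma\,\rho^{N-1}}{\mu^2}\le|\nabla U|+\bar\eta\rho .
\label{ward}
\end{equation}

It remains to show that the field cannot stay near the origin. The argument is in the
spirit of the Lyth bound~\cite{lyth}. Let $w$ be the value of $|\nabla U|$ at horizon
exit. By eqns.~\ref{spectrum} and~\ref{hj}, $w\ge\mu^2/\Delta$. After $\tau$ more
$e$-foldings the speed is at least $we^{-\bar\eta\tau}$, so the segment has length
greater than $0.6\,w/\bar\eta$. At arc length $s\le0.6\,w/\bar\eta$, the gradient differs
from its initial value by at most $\bar\eta s$. Its size is then at most $1.6\,w$, and
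the cosine of the angle through which it has turned is at least $1-(\bar\eta s/w)^2$.
Integrating, the displacement over this arc exceeds $w/(2\bar\eta)$. At one of its two
ends, therefore, $\rho\ge w/(4\bar\eta)$, and the right side of eqn.~\ref{ward} is less
than $8\bar\eta\rho$. We conclude that
\begin{equation}
\gamma\,\mu^{2N-6}\le\frac{2\,\Delta^{N-2}}{N^2}\,(4\bar\eta)^{N-1}.
\label{general}
\end{equation}
The coefficient is not optimal, but it does not depend on $U_0$ or on the number of
fields.

\section{Conclusions}
\label{conclusions}

A discrete $R$ symmetry does bound the scale of small field hybrid inflation, as Dine and
Pack proposed. The bound survives every cancellation among the terms of the potential and
every choice of initial phase. It lies well above the earlier estimates, and at present
it is set mainly by the limit on the running. For $\gamma$ of order one and $N\le8$,
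tensor modes remain far out of reach.

Our results are statements at leading order in slow roll, and we have not bounded the
corrections to that approximation. We also do not claim that the last two terms of
eqn.~\ref{alphahat} have the best coefficients. They will dominate $\hat\alpha$ if the
running is found to be much smaller than $10^{-2}$, and it would then be worthwhile to
sharpen them. If instead the mild preference for positive running is confirmed, the
models of section~\ref{saturating} account for it with no new ingredients, and
eqn.~\ref{attained} gives their scale.

\end{document}
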